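# One Plan for Many Targets: Algorithms and Conditional Lower Bounds for Generalized Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $k$ target sets in a graph, a Markov decision process (MDP) or a game graph, we ask whether one policy visits all of them, in any order. For games this problem is polynomial when every target has one vertex, and PSPACE-complete when targets may have three. In 2010, Fijalkow and Horn asked about targets with two vertices. We solve this case in polynomial time, for games and for MDPs. For games with $m$ edges our algorithm takes $O(k^2m)$ time, and we prove a matching conditional lower bound. The result also completes a dichotomy: for every finite language of constraints on the set of visited vertices, planning in games and MDPs is either polynomial or PSPACE-complete.

## 1 Introduction

**Planning models.** We work with three explicit-state models.

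- *Graphs.* The planner makes every move.
- *MDPs.* Some moves are random.
- *Game graphs.* Some moves belong to an adversary.

**Planning objectives.** There are three natural ways to combine target sets $T_1,\dots,T_k$.

- *Coverage.* Each target must be reachable, possibly with a different plan for each.
- *Sequential reachability.* One plan must visit the targets in a prescribed order.
- *Joint coverage.* One plan must visit all targets and may choose the order as it goes. This is also called *generalized reachability*.

Chatterjee, Dvořák, Henzinger and Svozil (2018) gave algorithms and conditional lower bounds for the first two. This paper treats the third.

| Objective | Graphs | MDPs | Game graphs |
|---|---|---|---|
| Coverage | linear | $O(\mathrm{MEC}+km)$, $\tilde\Omega(km)$ | $O(km)$, $\tilde\Omega(km)$ |
| Joint, target size 1 | $O(km)$ | $O(\mathrm{MEC}+km)$ | $O(km)$, $\tilde\Omega(km)$ |
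| Joint, target size ≤ 2 | $O(km)$ | $\boldsymbol{O(\mathrm{MEC}+k^2m)}$ [Thm. 2] | $\boldsymbol{O(k^2m)}$, $\boldsymbol{\tilde\Omega(k^2m)}$ [Thms. 2–4] |
| Joint, target size ≤ 3 | NP-complete | PSPACE-complete | PSPACE-complete |

*Table 1. MEC is the time for a maximal end-component decomposition. An entry $\tilde\Omega(\cdot)$ conditionally excludes polynomial improvements. The bold entries are new; those two cases were not known to be polynomial.*

**Planning questions.** In a graph we look for a suitable path. In an MDP we look for a policy that succeeds with probability 1. In a game graph the policy must succeed against every adversary.

**Algorithmic study.** A planner for joint coverage has to remember which targets are done. The standard algorithm therefore works on $2^k$ copies of the model. We ask when this can be avoided, and what the best polynomial bound is in that case.

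**Previous results and our contributions.** Fijalkow and Horn (2010) proved that joint coverage is PSPACE-complete in games and NP-complete in graphs, already for targets of size three. They gave polynomial algorithms for singleton targets in games and, through 2-SAT, for targets of size two in graphs. They left open the case of size two in games.

Randour, Raskin and Sankur (2015) proved PSPACE-completeness for MDPs. Bose et al. (2025) extended the tractable class of games to singletons together with logarithmically many larger targets; see also Bose et al. (2026). We know of no earlier solution of the size-two case.

Our contributions are as follows.

1. *Algorithms.* Joint coverage with targets of size at most two reduces to $O(k^2)$ ordinary reachability computations and $O(k^3)$ further steps. This holds even when adversarial and random moves are both present.
2. *Conditional lower bounds.* For games, $O(k^2m)$ has no polynomial improvement unless 3-Orthogonal Vectors and Circuit-SAT both have faster algorithms. On dense games, the bound is optimal among combinatorial algorithms under the 4-Clique conjecture.
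3. *Limits of tractability.* Adding one large target makes the problem PSPACE-complete. Among constraints on the visited set, targets of size at most two and forbidden vertices are the only tractable ones, unless P = PSPACE.

**Practical significance.** Visiting regions in any order is a standard task in robot planning (Fainekos, Kress-Gazit and Pappas 2005). A target of size two models a job that can be done at either of two places. Our algorithm outputs a list of $O(k^2)$ sets, each with at most two vertices. The policy repeatedly heads for the last set on the list that it has not yet reached.

**Theoretical significance.** The winning region for any number of two-vertex targets turns out to be the winning region for a single such target. The lower bounds also give two separations of the kind introduced in this area by Chatterjee et al.

- *Models.* With two-vertex targets, games are harder than graphs.
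- *Objectives.* In games with two-vertex targets, joint coverage is harder than coverage and sequential reachability, which both take $O(km)$ time.

**Discussion related to other models.** Quantified 2-SAT, solved by Aspvall, Plass and Tarjan (1979), is the special case of a layered acyclic arena. There our inference rule behaves like ordered resolution (Davis and Putnam 1960). A general arena has no variable order, because different plays may meet the same vertices in different orders. We order the targets by their winning regions instead. This extends the argument of Fijalkow and Horn for singletons.

## 2 Preliminaries

*Arenas.* An arena is a finite directed graph $(V,E)$ with $n$ vertices and $m$ edges in which every vertex has a successor. The vertices are partitioned into player-1 vertices $V_1$, player-2 vertices $V_2$ and random vertices $V_R$. Each random vertex has a distribution that gives positive probability to each of its outgoing edges. The arena is a *game graph* if $V_R=\emptyset$, an *MDP* if $V_2=\emptyset$, and a *graph* if both hold.

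*Plays and policies.* A play is an infinite path. A policy for player $i$ maps each finite path ending in $V_i$ to a successor of its last vertex. For a player-1 policy $\sigma$, a *$\sigma$-history* is a finite path on which player 1 always moves according to $\sigma$.

*Objectives and winning.* A policy $\sigma$ *wins* an objective from $v$ if, against every player-2 policy, the play from $v$ satisfies the objective with probability 1. In a game graph this means that every resulting play satisfies it. The *winning region* is the set of vertices from which some policy wins.

The objective $\mathit{Reach}(X)$ consists of the plays that visit $X$. We write $A(X)$ for its winning region, so $A(\emptyset)=\emptyset$. For a family $\mathcal T$ of sets, the joint coverage objective is
$$\mathit{All}(\mathcal T)=\bigcap_{T\in\mathcal T}\mathit{Reach}(T).$$

*Relevant parameters.* We assume $k=|\mathcal T|\ge1$ and put $U=\bigcup\mathcal T$ and $K=|U|$. If all targets have size at most two, then $K\le\min(n,2k)$.

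### 2.1 Conjectured Lower Bounds

Each conjecture is asserted for every $\varepsilon>0$.

**Conjecture 1 (3-Orthogonal Vectors).** Given three sets of $N$ vectors in $\{0,1\}^d$, no $O(N^{3-\varepsilon}\,\mathrm{poly}(d))$ algorithm decides whether one can pick a vector from each set so that no coordinate is 1 in all three.

**Conjecture 2 (Circuit-SAT).** No $O(2^{(1-\varepsilon)r}\,\mathrm{poly}(S))$ algorithm decides satisfiability of Boolean circuits with $r$ inputs and size $S$.

**Conjecture 3 (Combinatorial 4-Clique).** No combinatorial $O(N^{4-\varepsilon})$ algorithm detects a 4-clique in an $N$-vertex graph.

As usual, "combinatorial" is an informal term that excludes fast matrix multiplication.

**Remark 1.** Refutations of the Strong Exponential Time Hypothesis were announced in October 2026, while the Orthogonal Vectors conjectures remain open; see Chukhin (2026). We do not use that hypothesis. Only Section 4.2 depends on the conjectures above.

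## 3 Basic Previous Results

*Basic result 1: computing $A(X)$.* In game graphs this takes $O(m)$ time (Beeri 1980; Immerman 1981). In MDPs it takes $O(m)$ time once the maximal end-component decomposition is known (Chatterjee et al. 2016, Theorem 4.1). In general arenas it takes polynomial time (de Alfaro, Henzinger and Kupferman 2007).

*Basic result 2: composition.* We have $X\subseteq A(X)$, and $X\subseteq A(Y)$ implies $A(X)\subseteq A(Y)$. Indeed, player 1 can first reach $X$ and then switch to a policy for $Y$.

*Basic result 3: a winning policy stays in the winning region.* Let $\sigma$ win $\mathit{Reach}(X)$ from $v$. Let $h$ be a $\sigma$-history from $v$ that avoids $X$ before its last vertex $u$. Then $u\in A(X)$.

Otherwise, the continuation of $\sigma$ after $h$ misses $X$ with positive probability against some player-2 policy. Player 2 can follow $h$, which then occurs with positive probability, and continue with that policy. This contradicts the choice of $\sigma$.

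## 4 Joint Coverage with Two-Vertex Targets

In this section every target has at most two vertices.

### 4.1 Algorithms

We first give a short proof of polynomial-time solvability, and then improve the running time.

*Comparing targets.* Call a subset of $U$ *small* if it has at most two elements. For a small set $C$, put $A_U(C)=A(C)\cap U$, and call $w(C)=|A_U(C)|$ its *weight*.

Write $C\preceq C'$ if $C\subseteq A(C')$. By Basic result 2, this is equivalent to $A_U(C)\subseteq A_U(C')$. Two small sets are *incomparable* if neither $C\preceq C'$ nor $C'\preceq C$. Comparing cardinalities gives
$$w(C)\le w(C')\ \Longrightarrow\ C\preceq C'\ \text{ or }\ C,C'\text{ are incomparable}.\tag{1}$$

*Inferring targets.* A set $D$ is *implied* if every policy that wins $\mathit{All}(\mathcal T)$ from a vertex also wins $\mathit{Reach}(D)$ from that vertex. Targets are implied, and so are supersets of implied sets. Define
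$$C\sqcap C'=(C\cup C')\cap A(C)\cap A(C').$$

**Lemma 1.** If $C$ and $C'$ are implied, then so is $C\sqcap C'$. If $C$ and $C'$ are small and incomparable, then $C\sqcap C'$ is small.

*Proof.* Let $\sigma$ win $\mathit{All}(\mathcal T)$ from $v$. With probability 1 the play visits $C\cup C'$. Let $u$ be the first vertex at which it does so. The policy $\sigma$ wins both $\mathit{Reach}(C)$ and $\mathit{Reach}(C')$, and neither set was visited before $u$. Basic result 3 gives $u\in A(C)\cap A(C')$, so $u\in C\sqcap C'$.

If the two sets are incomparable, then $C$ has an element outside $A(C')$ and $C'$ has an element outside $A(C)$. Each set therefore contributes at most one element to $C\sqcap C'$. ∎

*Choosing the next target.* For a family $\mathcal D$ of small sets and $R\subseteq U$, let
$$\mathcal D_R=\{C\in\mathcal D: C\cap R=\emptyset\}.$$
A *leader* of $\mathcal D_R$ is a member $L$ with $L\preceq C$ for all $C\in\mathcal D_R$. We call $\mathcal D$ *complete* if:

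- (a) all its members are implied;
- (b) every target contains a member of $\mathcal D$;
- (c) every nonempty $\mathcal D_R$ has a leader.

**Lemma 2.** If $\mathcal D$ is complete and $L$ is a leader of $\mathcal D=\mathcal D_\emptyset$, then the winning region of $\mathit{All}(\mathcal T)$ is $A(L)$.

*Proof.* By (a), every winning vertex lies in $A(L)$.

Conversely, let the play start in $A(L)$. Player 1 plays in phases and maintains a set $R$ of vertices she has visited, initially empty. The invariant is that at the start of each phase, the current vertex lies in $A(C)$ for all $C\in\mathcal D_R$. It holds initially, because $A(L)\subseteq A(C)$ for all $C\in\mathcal D$.

While $\mathcal D_R$ is nonempty, she picks a leader $L'$ of $\mathcal D_R$ and plays a winning policy for $\mathit{Reach}(L')$. The invariant guarantees that one exists. With probability 1 she arrives at some $u\in L'$. She adds $u$ to $R$ and ends the phase. Since $L'$ is a leader, $u\in A(C)$ for every set $C$ that remains, so the invariant is preserved.

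Each phase adds a new vertex to $R$. After at most $K$ phases, $R$ meets every member of $\mathcal D$. By (b), it then meets every target. ∎

**Theorem 1.** In every arena, joint coverage with targets of size at most two is solvable in polynomial time. Its winning region is $A(L)$ for some set $L$ of at most two vertices.

*Proof.* Start with $\mathcal D=\mathcal T$. As long as some incomparable $C,C'\in\mathcal D$ have $C\sqcap C'\notin\mathcal D$, add that set. By Lemma 1, only small implied sets are added. There are $O(K^2)$ small sets, so the process takes polynomial time, and (a) and (b) hold at the end.

For (c), let $C$ have minimum weight in $\mathcal D_R$, and suppose $C\not\preceq C'$ for some $C'\in\mathcal D_R$. By (1), the two sets are incomparable, so $D=C\sqcap C'$ belongs to $\mathcal D$. Since $D\subseteq C\cup C'$, it belongs to $\mathcal D_R$. But
$$A_U(D)\subseteq A_U(C)\cap A_U(C')\subsetneq A_U(C),$$
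which contradicts the choice of $C$. Hence $\mathcal D$ is complete, and Lemma 2 applies. ∎

For singleton targets, any incomparable pair yields the empty set. So it suffices to compute the $k$ sets $A(T_i)$ and check that they form a chain. For games, this is the criterion of Fijalkow and Horn.

*A faster algorithm.* The procedure above may examine $\The(K^4)$ pairs of sets. Algorithm 1 avoids this by processing sets in order of decreasing weight. The accepted sets containing a given vertex $b$ then have nested winning regions, so information collected for one of them can be reused for the next.

For each $b\in U$ the algorithm stores a set $X_b\subseteq U$ and a family $O_b$ of sets of size at most one. A request to enqueue a set is ignored if that set has been enqueued before.

```
Algorithm 1: Joint coverage with targets of size at most two

 1  compute A_U(C) for every small set C
 2  𝒟 ← empty list;  X_b ← U, O_b ← ∅ for all b ∈ U;  enqueue all targets
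 3  while the queue is not empty:
 4      remove a set C of maximum weight
 5      if A_U(C) ⊄ X_b for some b ∈ C:  enqueue {b}          // reject C
 6      else:                                                 // accept C
 7          for each b ∈ C:
 8              for each d ∈ X_b \ A_U(C) and C' ∈ 𝒟 with d ∈ C', b ∉ A(C'):
                    add C' \ {d} to O_b
 9              X_b ← A_U(C)
10              for each Y ∈ O_b:  enqueue (C \ {b}) ∪ (Y ∩ A(C))
11          append C to 𝒟
12          for each b ∈ U \ A(C) and d ∈ C \ X_b:  add C \ {d} to O_b
13  return 𝒟 and A(L), where L is the last set of 𝒟
```

**Proposition 1 (Correctness).** Algorithm 1 returns a complete family and the winning region of $\mathit{All}(\mathcal T)$.

We begin with the invariants of the while loop.

**Lemma 3.** The following statements hold.

1. Sets leave the queue in order of non-increasing weight.
2. $X_b=A_U(C_0)$, where $C_0$ is the last accepted set containing $b$, and $X_b=U$ if there is none. The set $X_b$ never grows.
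3. Between iterations, and whenever Line 10 is executed,
$$O_b=\{C'\setminus\{d\}: C'\in\mathcal D,\ b\notin A(C'),\ d\in C'\setminus X_b\}.$$
4. Every enqueued set is small and implied.
5. On termination, every set that was ever enqueued contains a member of $\mathcal D$.

*Proof.*

1. Every set enqueued while $C$ is processed is a subset of $A(C)$. Its weight is therefore at most $w(C)$.

2. Only Line 9 changes $X_b$. By Line 5, it is executed only if $A_U(C)\subseteq X_b$.

3. The right-hand side changes only when $X_b$ shrinks or $\mathcal D$ grows. Line 8 adds exactly the new elements in the first case, and Line 12 in the second.

4. We use induction over the run. The claim holds for the targets.

   Suppose Line 5 enqueues $\{b\}$. Then $X_b\ne U$, so $X_b=A_U(C_0)$ for an earlier set $C_0\ni b$, and $C\not\preceq C_0$. Since $w(C)\le w(C_0)$, the two sets are incomparable by (1). Both contain $b$, so each has its other element outside the winning region of the other set. Hence $C\sqcap C_0=\{b\}$, which is implied by Lemma 1.

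   A set enqueued in Line 10 has at most two elements. By item 3 it has the form $(C\setminus\{b\})\cup((C'\setminus\{d\})\cap A(C))$, where $C'\in\mathcal D$, $b\notin A(C')$ and $d\notin A(C)$. It contains $C\sqcap C'$ and is therefore implied.

5. Each small set is enqueued at most once, so the algorithm terminates. By item 2 and Basic result 2, we always have $A_U(\{b\})\subseteq X_b$. Hence singletons are never rejected. Every enqueued set is thus either accepted, or contains a singleton that is enqueued and accepted. ∎

**Lemma 4.** For the final family $\mathcal D$ and every $R\subseteq U$, each member of $\mathcal D_R$ of minimum weight is a leader.

*Proof.* Let $\mu$ be the minimum weight in $\mathcal D_R$. By (1), it suffices to show that $\mathcal D_R$ has no incomparable pair with a member of weight $\mu$. Suppose it has one, and choose such a pair $C,C'$ minimizing
$$|C\setminus A(C')|+|C'\setminus A(C)|.\tag{2}$$
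Name the sets so that $C'$ was accepted before $C$. Then $w(C)=\mu$ by Lemma 3(1).

Pick $b\in C\setminus A(C')$ and $d\in C'\setminus A(C)$. When Line 10 was executed for $C$ and $b$, we had $X_b=A_U(C)$. By Lemma 3(3), the set $C'\setminus\{d\}$ was then in $O_b$. So by Lemma 3(5), some $D\in\mathcal D$ satisfies
$$D\subseteq(C\setminus\{b\})\cup\big((C'\setminus\{d\})\cap A(C)\big).$$

This set lies in $C\cup C'$, so $D\in\mathcal D_R$. It also lies in $A(C)$, so $A_U(D)\subseteq A_U(C)$. Minimality of $\mu$ forces $A_U(D)=A_U(C)$. Consequently $D$ has weight $\mu$, is incomparable with $C'$, and satisfies $C'\setminus A(D)=C'\setminus A(C)$.

Since $C'\subseteq A(C')$, we also have
$$D\setminus A(C')\subseteq (C\setminus A(C'))\setminus\{b\}.$$
The pair $D,C'$ thus has a smaller value of (2), a contradiction. ∎

*Proof of Proposition 1.* Lemma 3(4) gives (a), Lemma 3(5) gives (b), and Lemma 4 gives (c). The last set of $\mathcal D$ has minimum weight, so it is a leader. Lemma 2 now identifies the winning region. ∎

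For the same reason, the last set of $\mathcal D$ that is disjoint from $R$ is a leader of $\mathcal D_R$. This gives the policy described in the introduction.

**Proposition 2 (Running Time).** Algorithm 1 performs $O(K^2)$ reachability computations and $O(K^3)$ further steps.

*Proof.* There are $O(K^2)$ small sets. We store each $A_U(C)$, $X_b$ and $O_b$ as a bit vector of length $O(K)$. For every $d$ we keep a list of the at most $K$ accepted sets containing $d$. The queue has one bucket for each weight $0,\dots,K$, and a table records which sets have been enqueued.

Apart from the list scans in Line 8, an iteration takes $O(K)$ time, and there are $O(K^2)$ iterations. Line 8 scans the list of $d$ on behalf of $b$ only when $d$ leaves $X_b$. This happens at most once for each pair $(b,d)$, so all scans together take $O(K^3)$ time. ∎

Since $K\le n\le m$, Basic result 1 yields our main upper bound.

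**Theorem 2.** Joint coverage with $k$ targets of size at most two can be solved in $O(K^2m)$ time in game graphs and in $O(\mathrm{MEC}+K^2m)$ time in MDPs, where $K\le\min(n,2k)$.

### 4.2 Conditional Lower Bounds

The sparse reduction of Chatterjee et al. (2018) for sequential reachability uses singleton targets and works for any visiting order. It gives the $\tilde\Omega(km)$ entry for size one in Table 1.

We borrow their idea of returning to a common start vertex after each target. Two exit vertices then let $2N$ targets encode $N^2$ reachability questions.

**Reduction 1.** We are given vectors $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\in\{0,1\}^d$ and an acyclic AND/OR circuit $F$ of unbounded fan-in with inputs $p_1,\dots,p_d,q_1,\dots,q_d$. Constants, including gates without inputs, are represented by extra coordinates. We build the following game graph.

- The vertices are the gates and inputs of $F$, vertices $a_1,\dots,a_N,b_1,\dots,b_N$, a start vertex $s$, and two exits $f_a,f_b$.
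- The vertex $s$ has edges to the output gate and to both exits. Each exit has only a self-loop. Each gate has edges to the gates and inputs that feed it.
- Input $p_l$ has an edge to $a_i$ if $\alpha_i[l]=1$. Input $q_l$ has an edge to $b_j$ if $\beta_j[l]=1$. All inputs, all $a_i$ and all $b_j$ have an edge to $s$.
- The AND gates belong to player 2, and all other vertices to player 1.
- The targets are $\{a_i,f_a\}$ and $\{b_j,f_b\}$ for $1\le i,j\le N$.

**Lemma 5.** Player 1 wins from $s$ if and only if $F(\alpha_i,\beta_j)=1$ for all $i,j$.

*Proof.* Suppose all these values are 1. While some $a_i$ and some $b_j$ are both unvisited, player 1 enters the circuit and keeps the play on gates that are true on $(\alpha_i,\beta_j)$. She can do so because a true OR gate has a true successor and a true AND gate has only true successors. The play arrives at a true input. From there she moves to $a_i$ or to $b_j$, and then to $s$.

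Eventually all $a_i$ or all $b_j$ have been visited. She moves to $f_b$ in the first case and to $f_a$ in the second, and wins.

Now suppose $F(\alpha_i,\beta_j)=0$. In every pass through the circuit, player 2 keeps the play on gates that are false on $(\alpha_i,\beta_j)$. A false input has no edge to $a_i$ or $b_j$, so neither vertex is ever visited. A play visits at most one exit. It therefore misses $\{a_i,f_a\}$ or $\{b_j,f_b\}$. ∎

The game has $k=2N$ targets and $O(|F|+Nd)$ edges, where $|F|$ counts gates and wires. It can be built in time linear in this bound.

*Sparse game graphs.* For 3-Orthogonal Vectors, let the $\alpha_i$ and $\beta_j$ be the first two sets of vectors. With $\gamma$ ranging over the third set, take
$$F=\bigwedge_{\gamma}\ \bigvee_{l:\,\gamma[l]=1}(p_l\wedge q_l).$$
Player 1 wins exactly when there is no orthogonal triple, and $m=O(Nd)$.

For Circuit-SAT, split the $r$ inputs into three equal groups, padding if necessary, and put $N=2^{r/3}$. Let the $\alpha_i$ list all assignments to the first group, each with its complemented bits appended. Define the $\beta_j$ likewise for the second group.

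By De Morgan's laws, the negation of the given circuit is a monotone circuit of size $O(S)$ in the variables and their complements. Let $F$ be the conjunction of $N$ copies of it, one for each assignment to the third group. Player 1 wins exactly when the given circuit is unsatisfiable, and $m=O(N(S+r))$.

In both cases, an algorithm with either running time in the next theorem would solve the original problem in $N^{3-\Omega(\varepsilon)}$ time, up to a factor polynomial in $d$ or in $S+r$.

**Theorem 3.** Assume Conjecture 1 or Conjecture 2. Then for every $\varepsilon>0$, joint coverage in game graphs with targets of size two has no $O(m^{3-\varepsilon})$ and no $O((k^2m)^{1-\varepsilon})$ algorithm.

*Dense game graphs.* Let $H$ be a simple graph on $\{1,\dots,N\}$. In $\alpha_i$, input $p_z$ is 1 if $z$ is not adjacent to $i$. In $\beta_j$, input $q_z$ is 1 if $z$ is not adjacent to $j$, and an additional input $q'_z$ is 1 if $z=j$. Take
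$$F=\bigvee_z(p_z\wedge q'_z)\ \vee\ \bigwedge_x\Big(p_x\vee q_x\vee\bigwedge_{y\text{ adjacent to }x}(p_y\vee q_y)\Big).$$

This is false on $(\alpha_i,\beta_j)$ exactly when $i$ and $j$ are adjacent and have two adjacent common neighbors. So player 1 wins exactly when $H$ has no 4-clique. If the gates $p_y\vee q_y$ are shared, the game has $O(N)$ vertices and $O(N^2)$ edges.

**Theorem 4.** Assume Conjecture 3. Then for every $\varepsilon>0$, joint coverage in game graphs with targets of size two has no combinatorial $O(n^{4-\varepsilon})$ and no combinatorial $O((k^2n^2)^{1-\varepsilon})$ algorithm.

## 5 General Constraints on Visited Vertices

We now show that Theorem 1 is the missing case of a classification in the style of Schaefer (1978).

A *constraint* applies a Boolean relation $\rho\subseteq\{0,1\}^r$ to a tuple of $r\ge1$ vertices. A play satisfies it if the vector recording which of these vertices it visits lies in $\rho$. For a fixed finite set $\Gamma$ of relations, $\mathrm{Plan}(\Gamma)$ asks whether player 1 wins a given conjunction of constraints over $\Gamma$ from a given vertex.

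Call a relation *simple* if it is a conjunction of clauses of the forms $x$, $\neg x$ and $x\vee y$.

### 5.1 Algorithms

**Lemma 6.** If all relations in $\Gamma$ are simple, then $\mathrm{Plan}(\Gamma)$ is in P.

*Proof.* The objective consists of targets of size at most two and a set $Z$ of forbidden vertices. Compute the largest set $S\subseteq V\setminus Z$ in which every player-1 vertex has a successor in $S$ and every other vertex has all its successors in $S$. This takes polynomial time by repeatedly deleting violating vertices.

By induction on the order of deletion, player 2 can make the play reach $Z$ with positive probability from every vertex outside $S$. So a winning policy must start in $S$ and stay there. Restrict the arena and the targets to $S$. If there are no targets, player 1 wins on all of $S$. Otherwise apply Theorem 1. ∎

**Lemma 7.** Suppose an objective depends only on the set of visited vertices, through a polynomial-time test. Then deciding the winner is in PSPACE, and for graphs it is in NP.

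*Proof.* We use the standard recursion on the set $R$ of vertices visited so far. Call $u\notin R$ *good* if player 1 wins from $u$ with visited set $R\cup\{u\}$. If $R$ passes the test, she must ensure that the play either stays in $R$ or first leaves it at a good vertex. If $R$ fails the test, she must ensure that it leaves $R$, and first does so at a good vertex.

Once the good vertices are known, these are a safety problem and a reachability problem, both solvable in polynomial time. The recursion has depth at most $n$.

In a graph, the visited set of any play is also the visited set of a play consisting of a path of length $O(n^2)$ followed by a repeated cycle of length at most $n$. This is an NP witness. ∎

### 5.2 Lower Bounds

We use the arena that Fijalkow and Horn associate with a quantified Boolean formula.

**Reduction 2.** For each variable $x$, in quantifier order, create a choice vertex with two successors $x$ and $\bar x$. Both lead to the next choice vertex. Existential choices belong to player 1. Universal choices belong to player 2 in a game graph and are random in an MDP. The last choice is followed by further acyclic gadgets owned by player 1, and then by an absorbing vertex.

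Every play thus selects an assignment. There are finitely many plays, so in the MDP probability 1 means that every possible play succeeds. The MDP and the game therefore have the same winner.

*One large target.* Take a quantified formula whose matrix is in disjunctive normal form. Deciding its truth is PSPACE-complete. For each term $t$, append a player-1 choice between two vertices $y_t$ and $\bar y_t$. Add the target $\{\bar y_t,\lambda\}$ for every literal $\lambda$ of $t$. Finally, add one target consisting of all the vertices $y_t$.

Player 1 must visit some $y_t$, and the small targets allow this exactly when $t$ is true. She therefore wins exactly when the formula is true. Lemma 7 gives the upper bound.

**Theorem 5.** In game graphs and in MDPs, joint coverage is PSPACE-complete even if all targets but one have size two.

This contrasts with singleton targets, to which logarithmically many large targets can be added in games (Bose et al. 2025).

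*Relations that are not simple.* A *prime implicate* of $\rho$ is a clause that $\rho$ implies and from which no literal can be dropped. Every relation is the conjunction of its prime implicates.

**Lemma 8.** If $\rho$ is not simple, then $\mathrm{Plan}(\{\rho\})$ is PSPACE-hard for game graphs and MDPs, and NP-hard for graphs.

*Proof.* An argument of $\rho$ can be fixed to 1 by using the start vertex, and to 0 by using an unreachable vertex. It can also be existentially quantified, by using a fresh vertex that player 1 may visit or skip at the end of the play. So we may use any relation obtained from $\rho$ by fixing and quantifying arguments.

We apply Reduction 2 to a quantified 3-CNF formula. The empty relation is simple, so $\rho$ is nonempty, and one of two cases applies.

*Case 1: some prime implicate has at least two literals, one of them negative.* Write it as $\neg x\vee\ell\vee\psi$, where $\ell$ is a literal. Fix the variables of $\psi$ so that $\psi$ is false, and quantify all variables outside the clause.

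The resulting binary relation excludes $(x,\ell)=(1,0)$. Neither $\neg x$ nor $\ell$ can be dropped from the clause, so the relation includes $(0,0)$ and $(1,1)$. Thus it implies $x\to\ell$ and is implied by $x=\ell$.

For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ of the formula, append a gadget with vertices $c_1,c_2,c_3$. Its entry has edges to all three, each $c_i$ has edges to the $c_j$ with $j>i$, and each has an edge to the next gadget. Player 1 can visit precisely the nonempty subsets of $\{c_1,c_2,c_3\}$.

Apply the binary relation to $c_i$ and the vertex $\lambda_i$ if $\ell$ is positive, and to $c_i$ and the vertex $\bar\lambda_i$ otherwise. In both cases $\ell$ takes the truth value of $\lambda_i$.

If the chosen assignment satisfies the formula, player 1 visits exactly those $c_i$ whose literals are true, and she can meet all constraints. Conversely, if all constraints are met, each gadget has a visited $c_i$, and its literal is true.

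*Case 2: all prime implicates with at least two literals are positive, and one has at least three.* Write that one as $x\vee y\vee z\vee\psi$. Fix the variables of $\psi$ to 0 and quantify all variables outside the clause.

The resulting ternary relation excludes $000$. By primality it includes $100$, $010$ and $001$. In particular, none of $\neg x,\neg y,\neg z$ is an implicate of $\rho$, so $x,y,z$ occur only positively in prime implicates. The relation is therefore upward closed and equals $x\vee y\vee z$. Apply it to the three literal vertices of each clause of the formula.

In both cases player 1 wins exactly when the quantified formula is true. If all quantifiers are existential, the arena is a graph, which gives NP-hardness. ∎

Lemmas 6–8 give the classification.

**Theorem 6.** Let $\Gamma$ be a finite set of Boolean relations. If all of them are simple, then $\mathrm{Plan}(\Gamma)$ is in P for graphs, MDPs and game graphs. Otherwise it is NP-complete for graphs and PSPACE-complete for MDPs and game graphs.

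## 6 Discussion and Conclusion

The complexity of joint coverage in games is now determined for every target size. It is $km$ for size one and $k^2m$ for size two, both conditionally optimal, and the problem is PSPACE-complete from size three on.

The boundary comes from Lemma 1. Combining incomparable targets of sizes $r$ and $r'$ gives a target of size at most $r+r'-2$, so size two is preserved.

Two questions remain open. First, Reduction 1 relies on an adversary who can repeat a choice forever, so it says nothing about MDPs. We do not know whether $O(\mathrm{MEC}+km)$ time suffices there. Second, Theorem 4 leaves open whether fast matrix multiplication beats $n^4$ on dense game graphs.
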